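\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dlog}{d\log}

\begin{document}

\begin{center}
{\bf A characterization of toric hyperk\"{a}hler singularities by one Lagrangian subvariety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}.
\end{center}

Building on [Na1], Namikawa obtained the following characterization of toric hyperk\"{a}hler varieties.
\vspace{0.2cm}

{\bf Theorem} ([Na2]). {\em Suppose that a $2n$-dimensional conical symplectic variety $(X,\omega)$ with $wt(\omega)=2$ has a projective symplectic resolution and an effective Hamiltonian $T^n$-action commuting with $\C^*$. Then, as an algebraic Hamiltonian $T^n$-variety, $X$ is a toric hyperk\"{a}hler variety $Y(A,0)$ with $A$ unimodular. After a change of the conical action, the isomorphism is also $\C^*$-equivariant.}
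\vspace{0.2cm}

We show that no group action has to be assumed. A toric hyperk\"{a}hler singularity can be recognized from a single Lagrangian subvariety, by a condition in codimension one. The torus action and the conical action then become part of the conclusion, and no symplectic resolution is needed.

Let $(X,x)$ be a complex analytic germ of dimension $2n$ which is a symplectic singularity in the sense of [Be], with symplectic form $\omega$. A {\em Lagrangian complete intersection} is a reduced subgerm $(F,x)$ of dimension $n$, whose ideal $\fa$ is generated by $n$ functions $f_1,\dots,f_n$, and which satisfies $\omega|_{F_{reg}}=0$. Here $F_{reg}\subset X_{reg}$ automatically, and the last condition means that $\{\fa,\fa\}\subset\fa$. The $f_i$ are not required to commute. We say that $F$ is {\em nodal in codimension one} if, outside an analytic subset of codimension $\ge 2$ in $F$, it is smooth or locally isomorphic to $\{z_1z_2=0\}\subset \C^{n+1}$.

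Toric hyperk\"{a}hler varieties are understood as in [BD], [AP]. Primitive cocharacters $b_1,\dots,b_N$ of $T^k$ which span $\mathfrak{t}^k$ define a surjection $T^N\to T^k$, and $Y$ is the Hamiltonian reduction of $\C^{2N}$ at $0$ by its kernel. It has dimension $2k$, a symplectic form $\omega_Y$ and a moment map $\bar\mu:Y\to(\mathfrak{t}^k)^*$. The varieties $Y(A,0)$ are those for which the kernel is connected.

The proof runs as follows. The Hamiltonian vector fields of $f_1,\dots,f_n$ trivialize the tangent bundle of $F_{reg}$. Using the ambient symplectic form and the Bogomolov--Sommese theorem, we show that the dual volume form has logarithmic poles on a resolution of $F$ (2.6). The same vector fields then trivialize the logarithmic tangent bundle of the resolution, and their eigenvalues at a corner of the boundary yield a torus acting on the completed local ring of $X$ (2.5). Such an action has a formal normal form (2.3), from which we obtain an analytic one (2.4), (2.7).

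Our result is:
\vspace{0.2cm}

{\bf Theorem}. {\em For a symplectic singularity $(X,x)$ of dimension $2n$, the following conditions are equivalent.

{\rm (a)} $(X,x,\omega)$ is analytically isomorphic to the germ at $0$ of a toric hyperk\"{a}hler variety.

{\rm (b)} $T^n$ acts effectively on $\hO_{X,x}$ by Poisson automorphisms.

{\rm (c)} $(X,x)$ contains a Lagrangian complete intersection which is nodal in codimension one.

\noindent
More precisely, the following statements hold.

{\rm (1)} Let $F$ be as in {\rm (c)}. Then there are an integer $r\geq 0$, a toric hyperk\"{a}hler variety $Y$ of dimension $2k=2(n-r)$, and an isomorphism of analytic germs
$$\varphi:(X,\omega)\to\Big(\C^{2r}\times Y,\ \sum dp_i\wedge dq_i+\omega_Y\Big)$$
with $\varphi(x)=0$ and $\varphi(F)=\{p=0\}\times\bar\mu^{-1}(0)$.

{\rm (2)} If moreover $\{f_i,f_j\}=0$ for all $i,j$, one can choose $\varphi$ and a biholomorphic germ $\psi$ so that the following diagram commutes:
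$$
\begin{CD}
X @>{\varphi}>> \C^{2r}\times Y\\
@V{f}VV @VV{(p,\bar\mu)}V\\
\C^n @>{\psi}>> \C^r\times(\mathfrak{t}^k)^*.
\end{CD}
$$

{\rm (3)} Let $X$ be a conical symplectic variety of any weight, and suppose that one of {\rm (a)}, {\rm (b)}, {\rm (c)} holds at its vertex. Then $(X,\omega)$ is algebraically isomorphic to a toric hyperk\"{a}hler variety, in such a way that the given conical action becomes a one-parameter subgroup of the standard $T^n\times\C^*$. If an effective Hamiltonian $T^n$-action commuting with $\C^*$ is given on $X$, the isomorphism can be taken $T^n$-equivariant.}
\vspace{0.2cm}

The theorem of [Na2] follows from (3); see (2.8). Statement (2) describes a flat Lagrangian fibration over a smooth base near every point of every fiber which is reduced and nodal in codimension one. None of the three requirements in (c) can be dropped; see (2.9).

The main point of the article is the implication from (c), together with (1) and (2). The passage from a torus action to a normal form is the subject of [Lo], [Na1], [Na2], of a conjecture in [AP], and of work announced by Hubbard [Hu]. We need it for formal and analytic germs, and prove it by the comparison in codimension one proposed in [Na1] and [BF, Remark 5.8]. For smooth $X$, the normal form in (2) goes back to Vey [Ve], who assumes that the Hessians span a Cartan subalgebra. Obtaining convergence from periodic flows is an idea found in [Zu], and the Moser argument relative to a quasi-homogeneous Lagrangian variety is due to Givental [Gi]. The use of a free logarithmic tangent sheaf in (2.5) comes from work on the Lipman--Zariski problem [Dr], [GK]. The closest result there is Bergner's [Ber]: a log canonical pair with locally free logarithmic tangent sheaf is toroidal. In (2.6) we use the negativity argument of Graf [Gr].
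\vspace{0.3cm}

\begin{center}
{\bf \S 2. Proof of Theorem}.
\end{center}

(2.1) Let $\cO=\cO_{X,x}$, with maximal ideal $\fm$ and completion $\hO$. Differential forms over $\hO$ are the completed ones. We put $H_g=\{g,\cdot\}$, with the sign fixed by $\omega(\cdot,H_g)=dg$. A torus action on $\hO$ is assumed to be algebraic on each $\cO/\fm^j$. A torus action on $\cO$ means an action of the maximal compact subgroup on the germ. Recall that $X$ has rational Gorenstein singularities [Be]. We use the following known results.

\begin{itemize}
\item[(KS)] On a complex space with rational singularities, holomorphic forms on the smooth locus extend to any resolution. They can be pulled back along arbitrary holomorphic maps between such spaces, compatibly with composition and with the usual pull-back [KS].
\item[(BS)] Let $V$ be a projective manifold and $B$ a simple normal crossing divisor. A line bundle with a nonzero map to $\Omega^1_V(\log B)$ has Iitaka dimension $\le1$ [EV, Corollary 6.9].
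\item[(Z)] (The lemma of Zariski and Rossi.) Let $R$ be a quotient of a convergent or formal power series ring over $\C$. Let $\delta_1,\dots,\delta_s$ be commuting derivations which are linearly independent at the closed point. Then there are $q_1,\dots,q_s$ in the maximal ideal such that $(\delta_iq_j)$ is the identity matrix. For any such $q_j$, the ring $R$ is the convergent or formal power series ring in the $q_j$ over $\bigcap\mathrm{Ker}\,\delta_i$.
\end{itemize}

We write down the model $Y$. Let $z_j,w_j$ be the coordinates of $\C^{2N}$, with the form $\sum dw_j\wedge dz_j$, and write $t=(t_1,\dots,t_k)$ for $\bar\mu$. Thus $z_jw_j=\langle b_j,t\rangle$ on $Y$. For a character $\nu\in\mathbf{Z}^k$ put $\theta^\nu=\prod\theta_i^{\nu_i}:=\prod z_j^{\langle b_j,\nu\rangle}$. Listing the invariant monomials gives
\begin{equation*}
\begin{gathered}
\C[Y]=\bigoplus_\nu\C[t]\,\theta_\nu,\qquad
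\theta_\nu=\theta^\nu\prod_j\langle b_j,t\rangle^{\max(0,-\langle b_j,\nu\rangle)},\\
\omega_Y=\sum_i dt_i\wedge\dlog\theta_i .
\end{gathered}\tag{$*$}
\end{equation*}
The variety $Y$ is a normal symplectic variety [AP]. Scaling $\C^{2N}$ gives its standard conical action, for which $\omega_Y$ has weight $2$.

Modulo $(t)$, the product $\theta_\nu\theta_{\nu'}$ equals $\theta_{\nu+\nu'}$ if $\nu,\nu'$ lie in a common closed chamber of the arrangement $\{b_j^\perp\}$, and is zero otherwise. So $\bar\mu^{-1}(0)$ is the reduced union of the affine toric varieties of the chambers, and exactly two of them cross along each toric divisor. The $t_i$ commute. Hence (a) implies (c), and it clearly implies (b).
\vspace{0.2cm}

(2.2) Let $p_1,\dots,p_r\in\fm$ be commuting functions such that the $H_{p_i}(x)$ are linearly independent. Then there is a symplectic decomposition $X\cong\C^{2r}\times X'$ in which the $p_i$ are half of the Darboux coordinates of $\C^{2r}$.

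Indeed, (Z) gives $q_1$ with $\{p_1,q_1\}=1$ and $\{p_i,q_1\}=0$ for $i>1$. Applying (Z) to $H_{p_1},H_{q_1}$ splits off a factor $\C^2$. The ring of the other factor is the Poisson centralizer of $p_1,q_1$. It contains $p_2,\dots,p_r$, and we continue by induction. If a torus acts symplectically and fixes the $p_i$, we may average each $q_i$. Then the torus acts only on $X'$, and its Hamiltonians are functions on $X'$.
\vspace{0.2cm}

(2.3) Let a torus $T$ act effectively on $\hO$ by Poisson automorphisms, and let $\xi_b$ be the derivation defined by $b\in\mathfrak{t}$. We first note that $\xi_b=H_{t_b}$ for some $t_b\in\hat\fm$.

Take a resolution whose fiber $Z$ over $x$ is a normal crossing divisor. By (KS) and the theorem on formal functions, $\omega(\cdot,\xi_b)$ is a closed $1$-form on the formal neighborhood of $Z$. The de Rham complex of this neighborhood resolves $\C_Z$, and $H^1(Z,\C)=0$ because $X$ has rational singularities. So the form has a primitive $t_b\in\hat\fm$. The bracket $\{t_b,t_{b'}\}$ is constant and lies in $\hat\fm$, hence vanishes. The $\xi_b$ therefore span an isotropic distribution of generic rank $\dim T$, and $\dim T\le n$.
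\vspace{0.2cm}

{\bf Proposition 1}. {\em Let $R$ be $\cO$ or $\hO$. Suppose that $T=T^n$ acts effectively on $R$ with Hamiltonians $t_1,\dots,t_n$ vanishing at $x$. Then $R$ is isomorphic to the analytic, respectively complete, local ring at $0$ of a toric hyperk\"{a}hler variety, compatibly with $T$, $t$ and $\omega$.}
\vspace{0.2cm}

{\em Proof}. The ring $R$ is a quotient of a power series ring in eigenfunctions. Hence $R^T$ is again a quotient of a power series ring, and the sum $R^{fin}=\bigoplus R_\nu$ of the weight spaces is a finitely generated $R^T$-algebra with the same completion at $x$ as $R$. Every $T$-stable ideal is generated by eigenfunctions. In what follows $\fq$ denotes a $T$-stable prime of height one, with valuation $v_\fq$.

We claim that the weights of $R/\fq$ have rank $n$. Otherwise $\xi_b(R)\subset\fq$ for some $b\ne0$. Choose an eigenfunction $u$ with $v_\fq(u)=1$, say $\xi_bu=cu$. Any eigenfunction $g$ then satisfies $\xi_bg=c\,v_\fq(g)g$, so $c\ne0$. But the divergence of $\xi_b$ with respect to $\omega^n$ is congruent to $c$ modulo $\fq$, and it must vanish. This proves the claim.

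It follows that the $H_{t_i}$, and hence the $dt_i$, are linearly independent at $\fq$. Their degeneracy locus is $T$-stable, so it has codimension $\ge2$.

For $g\in R^T$, the form $dg$ annihilates the $H_{t_i}$. Thus $dg=\sum(\partial_ig)\,dt_i$, where $\partial_ig\in R^T$ by normality. The $\partial_i$ are commuting derivations of $R^T$ with common kernel $\C$. By (Z), $S:=R^T$ is the power series ring in $t_1,\dots,t_n$.

The dimension formula for the $S$-algebra $R^{fin}/(\fq\cap R^{fin})$ and the claim give
$$2n-1\ \ge\ \dim S/(\fq\cap S)+n.$$
So $\fq\cap S\ne0$. Since the $dt_i$ are independent at $\fq$, regular parameters of $S_{\fq\cap S}$ have independent differentials at $\fq$. Therefore $\fq\cap S=(\tau)$ is principal and $v_\fq(\tau)=1$. Every prime element $\tau$ of $S$ arises in this way. Moreover, every nonzero eigenfunction divides a nonzero element of $S$. Consequently each $R_\nu$ has rank one over $S$, and $\mathrm{Frac}(R)^T=\mathrm{Frac}(S)$.

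Choose eigenfunctions $\theta_1,\dots,\theta_n\in\mathrm{Frac}(R)^\times$ whose weights are the standard basis, and regard $\gamma_\fq=(v_\fq(\theta_i))_i$ as a cocharacter. By normality,
$$R_\nu=\{g\,\theta^\nu\mid g\in\mathrm{Frac}(S),\ \ v_\fq(g)+\langle\gamma_\fq,\nu\rangle\ge0\ \text{ for all }\fq\}.$$
The form $\beta=\omega-\sum dt_i\wedge\dlog\theta_i$ is invariant and is annihilated by the $H_{t_i}$. So it is a closed $2$-form in the $dt_i$ with coefficients in $\mathrm{Frac}(S)$. For $\fq$ over $\tau$, regularity of $\omega$ at $\fq$ says that
$$\beta+d\langle\gamma_\fq,t\rangle\wedge\dlog\tau$$
is regular along $\tau=0$. If $\fq$ and $\fq'$ both lie over $\tau$, the linear form $\langle\gamma_\fq-\gamma_{\fq'},t\rangle$ therefore has zero differential on $\{\tau=0\}$, and so is divisible by $\tau$.

Thus, after multiplying the $\theta_i$ by powers of finitely many $\tau$, we have the following alternative for each $\tau$. Either all $\gamma_\fq$ over $\tau$ are zero, or $(\tau)=(\langle b,t\rangle)$ for a primitive cocharacter $b$ and their convex hull is a segment $[0,mb]$ with $m>0$. Now $\beta$ is regular, so $\beta=\sum dt_i\wedge d\alpha_i$ with $\alpha_i\in S$. Replacing $\theta_i$ by $e^{\alpha_i}\theta_i$, we get $\beta=0$.

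Let $b_1,\dots,b_N$ be the vectors $b$, each repeated $m$ times. Then $R_\nu=S\theta_\nu$, with $\theta_\nu$ and $\omega$ as in $(*)$. The $b_j$ span $\mathfrak{t}$, since otherwise $R$ would contain a unit of nonzero weight. We obtain a homomorphism from the local ring of the corresponding $Y$ to $R$. It is surjective on cotangent spaces, hence surjective. Both rings are domains of dimension $2n$, so it is an isomorphism. $\square$
\vspace{0.2cm}

(2.4) The next proposition, together with (2.3), shows that (b) implies (a).
\vspace{0.2cm}

{\bf Proposition 2}. {\em If there is a Poisson isomorphism $\hO_{Y,0}\to\hO$, then $(X,x,\omega)$ and $(Y,0,\omega_Y)$ are analytically isomorphic. If the formal isomorphism takes $(t)$ to $\fa\hO$ for a Lagrangian complete intersection $F$, the analytic one can be chosen to take $F$ to $\bar\mu^{-1}(0)$.}
\vspace{0.2cm}

{\em Proof}. We treat the case with $F$; for the other case, omit all reference to it. Choose homogeneous generators $y_a$ of $\C[Y]$, including the $t_i$. Apply Artin approximation [Ar] to the equations of $Y$ and to the equations $t_i=\sum c_{ij}f_j$. This gives an analytic isomorphism $(X,F)\cong(Y,\bar\mu^{-1}(0))$ which agrees with the formal one to any prescribed order. We use it to regard $\omega$ as a second symplectic form on $(Y,0)$. The two brackets $\{y_a,y_{a'}\}$ then agree to high order.

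Let $\lambda_\sigma$ be the standard conical action and $e$ its Euler field. If the order is large enough, $\sigma^{-2}\lambda_\sigma^*\omega$ extends holomorphically to $\sigma=0$ on $Y_{reg}$, with value $\omega_Y$. So
$$\alpha=\int_0^1\lambda_\sigma^*\big(e\rfloor(\omega-\omega_Y)\big)\frac{d\sigma}{\sigma}$$
is a holomorphic $1$-form on the smooth part of a neighborhood of $0$. It satisfies $d\alpha=\omega-\omega_Y$ and has only weights $>2$. It restricts to zero on $F$, because $F$ is conical and Lagrangian for both forms.

Put $\omega_s=\omega_Y+s(\omega-\omega_Y)$ for $0\le s\le1$. By normality $\omega_s^n/\omega_Y^n$ is holomorphic on $(Y,0)$, and its value at $0$ is $1$. So we can define a vector field $\zeta_s$ by $\zeta_s\rfloor\omega_s=-\alpha$. It extends to $(Y,0)$ by normality. It has positive weights, hence vanishes at $0$, and it is tangent to $F$. Its flow exists near $0$ up to time $1$, preserves $F$, and pulls $\omega$ back to $\omega_Y$. $\square$
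\vspace{0.2cm}

(2.5) Let $F$ be a Lagrangian complete intersection. Define an $n$-form $\eta$ on $F_{reg}$ by
$$df_1\wedge\dots\wedge df_n\wedge\eta=\omega^n.$$
It generates the dualizing sheaf of $F$. Since $\{f_i,f_j\}$ vanishes on $F$, contracting this identity with all the $H_{f_i}$ gives
\begin{equation*}
\eta(H_{f_1},\dots,H_{f_n})=\pm\, n!\,.\tag{$**$}
\end{equation*}
We call $F$ {\em logarithmic} if $\eta$ has at most simple poles on every resolution of $F$. This holds at smooth points and at nodes.
\vspace{0.2cm}

{\bf Proposition 3}. {\em If $F$ is logarithmic, then the conclusion of {\rm (1)} holds.}
\vspace{0.2cm}

{\em Proof}. Suppose that $H_p(x)\ne0$ for some $p\in\fa$, and write $X=\C^2\times X'$ by (2.2). The ideal $\fa$ contains $p$ and is stable under $H_p=\partial/\partial q$. So $F=\{p=0\}\times F'$, where $F'$ is a logarithmic Lagrangian complete intersection in $X'$. By induction we may assume that $n\ge1$ and that $H_g(x)=0$ for all $g\in\fa$. In particular $x\in\mathrm{Sing}\,F$.

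{\em Step 1: a logarithmic frame}. Let $F_1$ be an irreducible component of $F$. By canonical resolution and principalization [BM], there is a resolution $\tilde F\to F_1$ on which the preimage $D$ of $\mathrm{Sing}\,F$ and the preimage $Z\subset D$ of $x$ are simple normal crossing divisors. It is a composite of blow-ups with centers over $\mathrm{Sing}\,F$, so some divisor supported on $D$ is relatively ample.

For $g\in\fa$, the local flow of $H_g$ preserves $F_1$, $\mathrm{Sing}\,F$ and $x$. Hence it lifts to $\tilde F$, and $H_g$ becomes a section of $\Theta_{\tilde F}(-\log D)$. On the other hand, $\eta$ is a section of $\Omega^n_{\tilde F}(\log D)$. By $(**)$, the fields $H_{f_1},\dots,H_{f_n}$ form a frame of $\Theta_{\tilde F}(-\log D)$ at every point.

{\em Step 2: a corner}. We show that $n$ components of $D$ pass through some point of $Z$. Along a component $D_j=\{z_j=0\}$, the bundle $\Theta_{\tilde F}(-\log D)$ has the canonical section $z_j\partial/\partial z_j$. In our frame this is a holomorphic map $D_j\to\C^n$, which takes finitely many values on the compact analytic set $D_j\cap Z$. Choose $c\in\C^n$ outside every proper subspace spanned by such values.

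The field $\sum c_iH_{f_i}$ acts on each component of the projective variety $Z$, and the action lifts to an ample line bundle. By Borel's fixed point theorem the field has a zero $o\in Z$. Its value at $o$ as a logarithmic field lies in the span of the $z_j\partial/\partial z_j$ with $o\in D_j$. By the choice of $c$, there are $n$ such components.

{\em Step 3: a torus}. Take coordinates at $o$ with $D=\{z_1\cdots z_n=0\}$. For $g\in\fa$ write
$$H_g=\sum_j\big(\lambda_j(g)+\text{higher order terms}\big)\,z_j\frac{\partial}{\partial z_j}.$$
If $g=\sum a_if_i$, then $H_g=\sum a_iH_{f_i}$ on $F$. So by Step 1, $(\lambda_j)_j$ is an isomorphism $\fa/\fm\fa\to\C^n$. It vanishes on brackets, and therefore $\{\fa,\fa\}\subset\fm\fa$.

Choose $g\in\fa$ such that the $\lambda_j(g)$ are linearly independent over $\mathbf{Q}$. The derivation $H_g$ preserves $\fm$. Decomposing each $\cO/\fm^j$, we write $\hO$ as the product of its generalized eigenspaces. Let $\Lambda\subset\C$ be the group generated by the eigenvalues; it is already generated by those on $\fm/\fm^2$. Eigenvalues add under products and Poisson brackets. So the torus $T$ with character group $\Lambda$ acts effectively on $\hO$ by Poisson automorphisms, and it preserves $\fa\hO$.

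In $\C[[z_1,\dots,z_n]]$ the generalized eigenspaces of $H_g$ are lines, spanned by the monomials in suitable formal coordinates. Choose $T$-eigenfunctions generating $\hat\fm$. The homomorphism $\hO\to\C[[z]]$ commutes with $H_g$, so it sends each of them to a scalar multiple of such a monomial. Since $\tilde F\to X$ has generic rank $n$, the exponents which occur span $\mathbf{Q}^n$. Hence $\mathrm{rank}\,\Lambda\ge n$.

{\em Step 4}. By (2.3), $T$ has dimension $n$ and has Hamiltonians $t_1,\dots,t_n$, and $\hO\cong\hO_{Y,0}$. Since $\{g,\fa\}\subset\fm\fa$, the torus acts trivially on $\fa/\fm\fa$. So $\fa\hO$ is generated by elements of $\hO^T=\C[[t]]$, and $\fa\hO\subset(t)$.

Conversely, $H_{f_j}t_i=-H_{t_i}f_j$ lies in $\fa\hO$. The $H_{f_j}$ generically span the tangent spaces of $F$, so $t_i$ is constant on each formal branch of $F$. It vanishes at $x$, and $\fa\hO$ is radical. Thus $(t)=\fa\hO$, and Proposition 2 applies. $\square$
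\vspace{0.2cm}

(2.6) We now show that the logarithmic property can be checked in codimension one. Together with Proposition 3, this proves (1). It also proves that (c) implies (a), since $\C^{2r}\times Y$ is itself a toric hyperk\"{a}hler variety.
\vspace{0.2cm}

{\bf Proposition 4}. {\em If a Lagrangian complete intersection $F$ is logarithmic outside an analytic subset $\Sigma$ with $\dim\Sigma\le n-2$, then it is logarithmic.}
\vspace{0.2cm}

{\em Proof}. Take a small Stein representative $X$ and a projective resolution $\pi:\tilde X\to X$ with $\fa\cO_{\tilde X}=\cO(-M)$, where $M=\sum m_EE$ has simple normal crossing support $D$. The $f_i$ define a map
$$\phi:\tilde X\to X\times\mathbf{P}^{n-1},$$
and $\cO(M)$ is trivial on its fibers. The form $\omega$ is holomorphic on $\tilde X$. For a component $E$ of $D$, let $l_E$ be the order of vanishing of $\omega$ along $E$ as a section of $\Omega^2_{\tilde X}(\log D)$. Put $L=\sum l_EE$. We shall prove that $L\ge M$.

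{\em Step 1: $l_E\ge1$ for all $E$}. Let $\tilde F\to F$ be a resolution. Resolving a suitable component of $E\times_F\tilde F$, we get a manifold which maps onto $E$ and whose map to $X$ factors through $\tilde F$. The pull-back of $\omega$ to $\tilde F$ is zero. By (KS), so is its pull-back to $E$. This means exactly that $l_E\ge1$.

{\em Step 2: the leading term has a nonzero residue}. Near a general point of $E=\{u=0\}$ write
$$\omega=u^{l_E}(\dlog u\wedge\alpha+\beta),$$
where $\alpha,\beta$ are holomorphic, do not involve $du$, and do not both vanish on $E$. The equation $d\omega=0$ gives $l_E\,\beta|_E=d(\alpha|_E)$. By Step 1, $\alpha|_E\ne0$. So the residue along $E$ is a nonzero map
$$\rho_E:\cO(L)|_E\to\Omega^1_E(\log B_E),\qquad B_E=(D-E)|_E.$$

{\em Step 3: $l_E\ge m_E$ if $\pi(E)\not\subset\Sigma$}. Apply Proposition 3 at a point of $\pi(E)-\Sigma$. There $\fa=(p,t)$, and by $(*)$
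$$\omega=\sum p_i\,\dlog p_i\wedge dq_i+\sum t_i\,\dlog t_i\wedge\dlog\theta_i .$$
The logarithmic derivative of any meromorphic function is a logarithmic form at a general point of $E$. This gives the inequality.

{\em Step 4: $L\ge M$}. Write $L-M=P-Q$ with $P,Q$ effective and without common components, and suppose that $Q\ne0$. Choose an effective divisor $A$ on $\tilde X$ whose support contains $D$ and such that $-A$ is $\pi$-ample. Let $\epsilon>0$ be the largest number for which $A-\epsilon Q$ is effective. Some component $E$ of $Q$ does not occur in $A-\epsilon Q$.

By Step 3, $\phi(E)\subset\Sigma\times\mathbf{P}^{n-1}$. Thus $\dim\phi(E)\le2n-3$, while $\dim E=2n-1$. Let $V$ be a connected component of a general fiber of $E\to\phi(E)$. It is a projective manifold of dimension $\ge2$, transverse to the strata of $B_E$, and $\rho_E|_V\ne0$. In the identity
$$\epsilon L=\epsilon M+(-A)+(A-\epsilon Q+\epsilon P),$$
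the three terms on the right restrict to a trivial, an ample and an effective class on $V$. So $\cO(L)|_V$ is big. Now consider the exact sequence
$$0\to\cO_V^{\oplus\dim\phi(E)}\to\Omega^1_E(\log B_E)|_V\to\Omega^1_V(\log B_E|_V)\to0.$$
A big line bundle has no nonzero map to the left term. By (BS) and $\dim V\ge2$, it has none to the right term. This contradicts $\rho_E|_V\ne0$. Hence $Q=0$.

{\em Step 5}. We now know that $\omega^n$ is a section of $\Omega^{2n}_{\tilde X}(\log D)(-nM)$. Work over the chart of $\mathbf{P}^{n-1}$ with coordinates $u_i=f_i/f_1$. There $\omega^n/f_1^n$ has logarithmic poles along $D$. For each component $F_1$ of $F$, some component $E_1$ of $D$ maps bimeromorphically onto $F_1\times\mathbf{P}^{n-1}$, because $\tilde X$ dominates the blow-up of $\fa$. By the definition of $\eta$,
$$\mathrm{Res}_{E_1}(\omega^n/f_1^n)=du_2\wedge\dots\wedge du_n\wedge\eta.$$
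This form has logarithmic poles along the normal crossing divisor $B_{E_1}$. It therefore has at most simple poles on every resolution of $F_1\times\C^{n-1}$. Taking the product of a resolution of $F_1$ with $\C^{n-1}$, we see that $F$ is logarithmic. $\square$
\vspace{0.2cm}

(2.7) We prove (2). The task is to find a convergent torus action whose Hamiltonians are functions of $f$.

By (1) we may take $X=\C^{2r}\times Y$ and $\fa=(p,t)$. After a linear change of the $f_i$, we have $f\equiv(p,t)$ modulo $\fm\fa$. Then the commuting fields $H_{f_{r+1}},\dots,H_{f_n}$ vanish at $x$, and on $F$ we have $H_{f_{r+i}}\theta_\nu\in(\nu_i+\fm)\theta_\nu$. So their joint eigenvalues on $\hO$ generate a group of rank $\ge k$. As in (2.5), we obtain a torus $T$ of dimension $\ge k$ which acts effectively on $\hO$ by Poisson automorphisms and fixes all the $f_i$.

The locus where $X$ is singular or $f$ is not a submersion meets $F$ in dimension $\le n-1$. On a divisor through $x$ contained in this locus, $f$ would thus have generic rank $n$, which is absurd. So the locus has codimension $\ge2$. Outside it the $H_{f_i}$ form a frame of $\mathrm{Ker}\,df$. By normality, for $b\in\mathfrak{t}$ we can write
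$$\xi_b=\sum a_iH_{f_i},\qquad a_i\in\hO.$$
Since $\xi_b$ commutes with the $H_{f_j}$, we have $H_{f_j}a_i=0$. Hence $a_i$ is constant on $F$.

Put $a(b)=(a_i(x))_i$. This vector lies in $0\times\C^k$, because $\xi_b$ vanishes at $x$. If $a(b)=0$, then $\xi_b$ maps $\fa^j\hO$ into $\fa^{j+1}\hO$ for all $j\geq 0$, and being semisimple it is zero. So $a:\mathfrak{t}\to0\times\C^k$ is injective, hence an isomorphism.

Let $\Phi(\cdot,w)$ be the time one map of $\sum w_iH_{f_i}$, for $w\in\C^n$. Fix a cocharacter $b$ of $T$ and put $w^0=2\pi\sqrt{-1}\,a(b)$. The field $\sum w^0_iH_{f_i}$ vanishes at $x$, so $\Phi$ is defined near $(x,w^0)$. On the completed local ring of $F$ this field equals $2\pi\sqrt{-1}\,\xi_b$. Therefore $\Phi(\cdot,w^0)$ is the identity on a connected neighborhood of $x$ in $F$.

Choose a smooth point $y$ of $F$ in this neighborhood, and a local section $s$ of $f$ through $y$. The $H_{f_i}(y)$ form a basis of $T_yF$. So the implicit function theorem gives a holomorphic map $w(c)$, defined for $c$ near $0\in\C^n$, with
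$$w(0)=w^0,\qquad\Phi(s(c),w(c))=s(c).$$
The map $\Psi(z)=\Phi(z,w(f(z)))$ is defined on a connected open subset of $X$ containing $x$ and $y$. It fixes the image of $s$ and commutes with the local flows of the $H_{f_i}$. So it is the identity near $y$, and hence near $x$, since $X$ is normal.

Now $\Psi$ is the time one map of $\sum w_i(f)H_{f_i}$, so that
$$\Psi^*\omega=\omega-f^*d\Big(\sum w_i\,dc_i\Big).$$
It follows that $\sum w_i\,dc_i=2\pi\sqrt{-1}\,d\psi_b$ for a holomorphic function $\psi_b$ with $\psi_b(0)=0$ and $d\psi_b(0)=a(b)$. The Hamiltonian flow of $\psi_b\circ f$ fixes $x$ and has period $2\pi\sqrt{-1}$.

Let $b$ run through a basis of the cocharacter lattice. The functions $c_1,\dots,c_r$ and the $k$ functions $\psi_b$ form a coordinate system $\psi$ on $(\C^n,0)$. The $\psi_b\circ f$ generate an action of $(S^1)^k$ on $(X,x)$ which fixes $f_1,\dots,f_r$. Its kernel is finite. We divide by it and change the $\psi_b$ linearly to match. By (2.2), $X\cong\C^{2r}\times X'$ with $p_i=f_i$ and with the torus acting on $X'$. The convergent case of Proposition 1, applied to $X'$, gives (2).
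\vspace{0.2cm}

(2.8) We prove (3). Identify $\hO$ with $\hO_{Y,0}$, where now $\dim Y=2n$. If a $T^n$-action is given, we do so equivariantly by Proposition 1. Let $G$ be the group of automorphisms of $\hO$ which multiply the bracket by a scalar and, in the equivariant case, commute with $T^n$. It is an inverse limit of linear algebraic groups along surjections with unipotent kernels. So every torus in $G$ is conjugate to a subtorus of a given maximal torus.

By the bound $\dim T\le n$ of (2.3), the image $\mathbf{T}$ of the standard $T^n\times\C^*$ is a maximal torus of $G$. We may therefore assume that the conical action of $X$ factors through $\mathbf{T}$. Inside $\hO$, the ring $\C[Y]$ is spanned by the eigenvectors of $\mathbf{T}$. The ring $\C[X]$ is the sum of the eigenspaces of the conical action of $X$, which are finite dimensional and $\mathbf{T}$-stable. Hence $\C[X]=\C[Y]$, and the Theorem is proved. $\square$
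\vspace{0.2cm}

In the situation of [Na2], condition (b) holds. The isomorphism just obtained identifies the moment maps vanishing at the vertices, and it is $\C^*$-equivariant for the pull-back of the standard action. By $(*)$, the ideal of $\cO^{T^n}$ generated by $\cO_\nu\cO_{-\nu}$ is $(\prod\langle b_j,t\rangle^{|\langle b_j,\nu\rangle|})$. So the $b_j$ are determined by the analytic Hamiltonian germ, up to order and signs. They thus agree with the unimodular system given by [Na1, Theorem 5.8], and we recover the theorem of [Na2].
\vspace{0.2cm}

(2.9) Finally we check that each requirement in (c) is needed.

The $D_4$-singularity $z_1^2=z_3(z_2^2+z_3^2)$ is not toric hyperk\"{a}hler, since in dimension two $(*)$ gives only type $A$. The curve $\{z_2=0\}$ is a Lagrangian complete intersection, but it has a cusp. The curve $\{z_1=z_3=0\}$ is smooth and Lagrangian, but it is not a complete intersection in the surface.

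Next let $X$ be the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$, so that $n=5$. Its section by five general hyperplanes through $0$ is a normal complete intersection in $X$. However, (b) fails, because the Lie algebra $\fm/\fm^2\cong\mathfrak{so}_8$ has rank $4$. So the Lagrangian condition cannot be omitted either.
\vspace{0.5cm}

\begin{center}
{\bf References}
\end{center}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.15cm}

[AP] Arbo, M., Proudfoot, N.: Hypertoric varieties and zonotopal tilings, arXiv:1511.09138.

[Ar] Artin, M.: On the solutions of analytic equations, Invent. Math. {\bf 5} (1968), 277--291.

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541--549.

[Ber] Bergner, H.: On the Lipman--Zariski conjecture for logarithmic vector fields on log canonical pairs, Ann. Inst. Fourier {\bf 71} (2021).

[BD] Bielawski, R., Dancer, A.: The geometry and topology of toric hyperk\"{a}hler manifolds, Comm. Anal. Geom. {\bf 8} (2000), 727--760.

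[BF] Bielawski, R., Foscolo, L.: Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches, arXiv:2304.08125.

[BM] Bierstone, E., Milman, P.: Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. {\bf 128} (1997), 207--302.

[Dr] Druel, S.: The Zariski--Lipman conjecture for log canonical spaces, Bull. London Math. Soc. {\bf 46} (2014), 827--835.

[EV] Esnault, H., Viehweg, E.: Lectures on vanishing theorems, DMV Seminar {\bf 20}, Birkh\"{a}user, 1992.

[Gi] Givental, A.: Singular Lagrangian manifolds and their Lagrangian maps, J. Soviet Math. {\bf 52} (1990), 3246--3278.

[Gr] Graf, P.: Bogomolov--Sommese vanishing on log canonical pairs, J. Reine Angew. Math. {\bf 702} (2015), 109--142.

[GK] Graf, P., Kov\'{a}cs, S.: An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture, Doc. Math. {\bf 19} (2014), 815--830.

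[Hu] Hubbard, A.: Classifying toric hyperk\"{a}hler varieties, talk at RIMS, Kyoto, January 2026, as reported in [Na2].

[KS] Kebekus, S., Schnell, C.: Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, J. Amer. Math. Soc. {\bf 34} (2021), 315--368.

[Lo] Losev, I.: Classification of multiplicity free Hamiltonian actions of algebraic tori on Stein manifolds, J. Symplectic Geom. {\bf 7} (2009), 295--310.

[Na1] Namikawa, Y.: Towards a characterization of toric hyperk\"{a}hler varieties among symplectic singularities, Selecta Math. {\bf 32} (2026); arXiv:2408.03012.

[Na2] Namikawa, Y.: Towards a characterization of toric hyperk\"{a}hler varieties among symplectic singularities II, arXiv:2603.27454.

[Ve] Vey, J.: Sur certains syst\`{e}mes dynamiques s\'{e}parables, Amer. J. Math. {\bf 100} (1978), 591--614.

[Zu] Zung, N. T.: Convergence versus integrability in Birkhoff normal form, Ann. of Math. {\bf 161} (2005), 141--156.

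\endgroup

\end{document}
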